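\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pl}{\mathrm{pl}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Plectic Hodge structures and Abel--Jacobi maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Fornea's \emph{Plectic Jacobians}. The plectic Hodge decomposition of a compact rigidified K\"ahler manifold is reduced to the fact that the Laplacian of a Riemann surface commutes with the Hodge star. The plectic Abel--Jacobi maps of a quaternionic Shimura variety are shown to be well defined by applying Stokes' theorem to one explicit family of cubes.
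\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Heegner points arise when the Abel--Jacobi map of a Shimura curve is applied to divisors supported on CM points. The plectic conjectures of Nekov\'a\v{r} and Scholl (\cite{NS16}) suggest that quaternionic Shimura varieties of higher dimension should play a similar role for elliptic curves of higher rank. On the $p$-adic side, this idea has led to plectic Stark--Heegner points (\cite{FG23}), non-Archimedean plectic Jacobians (\cite{FG24}) and plectic Heegner classes (\cite{For26}).

The Archimedean side was set up by Fornea (\cite{For23}) and rests on two theorems. The first refines the Hodge decomposition, and the second provides Abel--Jacobi maps to the resulting complex tori. We reprove both in full generality. The only substantial tools are Stokes' theorem and the Hodge theorem for Riemannian manifolds. We take definitions from \cite{For23}, but none of its results.

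\subsection{Main results}

The following notion is due to Nekov\'a\v{r} and Scholl. We write $|\alpha|=\sum_j\alpha_j$ for $\alpha\in\Z^n$.

\begin{definition}
Let $H$ be a free $\Z$-module of finite rank. An \emph{$n$-plectic Hodge structure} on $H$ is a grading $H\otimes\C=\bigoplus_{\alpha,\beta\in\Z^n}H^{\alpha,\beta}$ in which complex conjugation exchanges $H^{\alpha,\beta}$ and $H^{\beta,\alpha}$. It \emph{refines} the Hodge structure given by $H^{p,q}=\bigoplus_{|\alpha|=p,\,|\beta|=q}H^{\alpha,\beta}$.
\end{definition}

A rigidified K\"ahler manifold is locally an ordered product of Riemann surfaces with a product metric (see Section \ref{sec:rigid}).

\begin{thmx}[Fornea]\label{thmA}
Let $X$ be a compact rigidified K\"ahler manifold of dimension $n$. For every $k$, the group $\rH^k(X,\Z)/\mathrm{tor}$ carries an $n$-plectic Hodge structure which refines the classical Hodge structure and depends only on the rigidified complex structure of $X$.
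\end{thmx}

The main point is that the Laplacian preserves the refined types of differential forms. In \cite[Section 3]{For23} this is derived from the K\"ahler identity $\Delta_\dd=2\Delta_\partial$ and from further identities between the components of $\partial$ and their adjoints. It also follows from Chern's theorem on manifolds with reduced holonomy (\cite{Che57}, see also \cite{SW17}), whose usual proof relies on the Weitzenb\"ock formula and the symmetries of the curvature tensor. Quotients of products of upper half planes were treated by Matsushima and Shimura (\cite{MS63}).

Our proof needs no K\"ahler identity, connection or curvature. Since the assertion is local, the formula for the Laplacian of a product reduces it to dimension one. That formula is classical: it underlies the proof of the K\"unneth theorem by harmonic forms (\cite[Ch.~0, Sect.~6]{GH94}).

\subsubsection{Abel--Jacobi maps.}
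Let $B$ be a non-split quaternion algebra over a totally real field $F$, split at exactly $r\ge1$ Archimedean places. Let $\HH$ be the upper half plane and let
\[
\pi\colon\HH^r\longrightarrow X=\Gamma\backslash\HH^r
\]
be the uniformization of an associated compact Shimura variety. Here $\Gamma\le B^\times/F^\times$ is a torsion-free arithmetic group, which acts on the $j$-th factor through the embedding $\Gamma\hookrightarrow\mathrm{PGL}_2^+(\R)$ given by the $j$-th split place. Write $\HH_j^\circ$ for the set of points of that factor whose stabilizer in $\Gamma$ is trivial, and put
\[
\HH^\circ=\prod_{j=1}^r\HH_j^\circ,\qquad X^\circ=\Gamma\backslash\HH^\circ,\qquad
P=\bigotimes_{j=1}^r\mathrm{Div}^0(\HH_j^\circ)\subseteq\Z[\HH^\circ].
\]
The group of \emph{plectic zero-cycles} is $\Z_\pl[X^\circ]=\pi_*P$. Elements of $P$ pair with harmonic $r$-forms on $X$ through the multiple integral of Darmon and Logan (\cite{DL03}),
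\[
\int^r\colon\ \bigotimes_{j=1}^r\big([x_j]-[y_j]\big)\longmapsto\Big(\eta\mapsto\int_{y_1}^{x_1}\!\cdots\int_{y_r}^{x_r}\eta\Big).
\]
The \emph{plectic Jacobian} $\mathrm J_\pl(X,j)$ is the dual of a space $F^{1_j}$ of such forms, taken modulo periods (see Section \ref{sec:jac}).

\begin{thmx}[Fornea]\label{thmB}
For each $j=1,\dots,r$, the multiple integral $\int^r$ descends to a homomorphism
\[
\mathrm{AJ}^j_\pl\colon\Z_\pl[X^\circ]\longrightarrow\mathrm J_\pl(X,j).
\]
\end{thmx}

The only earlier proof that we know is in \cite[Section 6]{For23}. It identifies the kernel of $\rH_0(\Gamma,P)\to\Z[X^\circ]$ with $\rH_r(\Gamma,\Z)$ by dimension shifting along two families of exact sequences. It then passes to cubical chains through a commutative diagram, one of whose arrows is asserted to exist without being constructed.

We keep the cubical chains and the use of the free action on $\HH_j^\circ$, but we do not compute the kernel and we use no group homology. Instead, for $D\in P$ with $\pi_*D=0$, we write down an integral cycle on $X$ whose period is $\int^rD$.

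\section{Rigidified K\"ahler manifolds}\label{sec:rigid}

\begin{definition}
A \emph{rigidified complex manifold} is a complex manifold with a maximal atlas among those whose transition maps have the shape
\[
(z_1,\dots,z_n)\mapsto\big(\phi^1(z_1),\dots,\phi^n(z_n)\big).
\]
We call the charts of this atlas \emph{rigid}. For $\alpha,\beta\in\{0,1\}^n$, a smooth complex differential form has \emph{type} $(\alpha,\beta)$ if, in rigid charts, it is a function times the monomial $\bigwedge_{\alpha_j=1}\dd z_j\wedge\bigwedge_{\beta_j=1}\dd\bar z_j$.
\end{definition}

A change of rigid chart multiplies each $\dd z_j$ by a function. Hence types are well defined, and every form is uniquely a sum of forms of pure type. We denote the corresponding projectors by $\Pi^{\alpha,\beta}$.

\begin{definition}
A rigidified complex manifold is \emph{rigidified K\"ahler} if it admits a hermitian metric such that every point lies in a rigid chart $U_1\times\dots\times U_n$ where
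\begin{equation}\label{metric}
\dd s^2=\sum_{j=1}^n h_j(z_j)\,|\dd z_j|^2
\end{equation}
for smooth positive functions $h_j$ on $U_j$.
\end{definition}

\begin{remark}
The distinctive K\"ahler metrics of \cite[Section 3]{For23} have local unitary coframes $f_j(z_j)\,\dd z_j$, so they satisfy \eqref{metric} with $h_j=|f_j|^2$. The first-order normalization of the $f_j$ imposed there will not be needed.
\end{remark}

Given such a metric, the closed forms $\omega_j=\frac i2h_j\,\dd z_j\wedge\dd\bar z_j$ are the components of pure type of the K\"ahler form, so they are globally defined. We set $L_j\eta=\omega_j\wedge\eta$.

\section{The plectic Hodge decomposition}

On an oriented Riemannian manifold of even dimension, let $*$ be the $\C$-linear Hodge star. Recall that $**=(-1)^k$ on $k$-forms, that the formal adjoint of $\dd$ is $\delta=-{*}\dd{*}$, and that the Laplacian is $\Delta=(\dd+\delta)^2=\dd\delta+\delta\dd$. These formulas show that $\Delta$ preserves degrees and commutes with $*$.

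\subsection{The Laplacian of a product}

\begin{lemma}\label{product}
Let $a$ and $b$ be forms on oriented Riemannian manifolds $U$ and $V$ of even dimension. On $U\times V$ we have
\[
\Delta(a\wedge b)=\Delta a\wedge b+a\wedge\Delta b.
\]
\end{lemma}

\begin{proof}
Suppose that $a$ and $b$ have degrees $p$ and $q$. Then $*(a\wedge b)=(-1)^{pq}\,{*a}\wedge{*b}$. Applying this rule before and after $\dd$ gives
\[
\delta(a\wedge b)=-(-1)^{pq}*\big(\dd{*a}\wedge{*b}+(-1)^p\,{*a}\wedge\dd{*b}\big)=\delta a\wedge b+(-1)^pa\wedge\delta b.
\]
So $\dd+\delta$ obeys the same Leibniz rule as $\dd$ on such products. It also reverses the parity of the degree, so the two mixed terms cancel when it is applied twice.
\end{proof}

\begin{proposition}\label{commute}
For a metric of the form \eqref{metric}, the Laplacian commutes with every $\Pi^{\alpha,\beta}$ and every $L_j$.
\end{proposition}

\begin{proof}
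Suppose first that $n=1$. The four types are the functions, the $2$-forms, and the two eigenspaces of $*$ on $1$-forms. The operator $L_1$ equals $*$ on functions and vanishes in positive degree. The claim holds because $\Delta$ preserves degrees and commutes with $*$.

In general we may work in a chart $U_1\times\dots\times U_n$ as in \eqref{metric}. If $a_k$ is a form of pure type on $U_k$ for each $k$, then Lemma \ref{product} gives
\[
\Delta(a_1\wedge\dots\wedge a_n)=\sum_{k=1}^n a_1\wedge\dots\wedge\Delta a_k\wedge\dots\wedge a_n.
\]
Moreover, $L_j$ acts on such a product through its $j$-th factor. By the case $n=1$, the commutators $[\Delta,\Pi^{\alpha,\beta}]$ and $[\Delta,L_j]$ kill these products. They therefore kill every form whose coefficients are polynomials in the $z_k$ and $\bar z_k$. But they are differential operators of order at most two, so their value on a form at a point depends only on its second-order Taylor polynomial there. Hence they vanish.
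\end{proof}

\subsection{Harmonic forms}

We use the Hodge theorem in the following form (\cite[Ch.~5]{Voi07}). On a compact oriented Riemannian manifold, the space $\ker\Delta$ of harmonic forms is finite dimensional and consists of closed forms. Every closed form is cohomologous to exactly one harmonic form, namely its $L^2$-orthogonal projection to $\ker\Delta$.

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $H^{\alpha,\beta}$ be the space of de Rham classes of closed forms of type $(\alpha,\beta)$, taken to be zero unless $\alpha,\beta\in\{0,1\}^n$. This description, which also appears in \cite{For23}, involves no metric. It makes clear that $\overline{H^{\alpha,\beta}}=H^{\beta,\alpha}$.

Choose a metric as in \eqref{metric}. Forms of different types are pointwise orthogonal, so $\Pi^{\alpha,\beta}$ is self-adjoint. It preserves $\ker\Delta$ by Proposition \ref{commute}, and hence commutes with the orthogonal projection to $\ker\Delta$. Thus $\ker\Delta$ is the direct sum of its subspaces of pure type, and the Hodge theorem identifies these with the spaces $H^{\alpha,\beta}$. We obtain
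\[
\rH^k(X,\C)=\bigoplus_{|\alpha|+|\beta|=k}H^{\alpha,\beta}.
\]
Finally, the classical summand $H^{p,q}$ is the space of classes of closed $(p,q)$-forms (\cite[Proposition 6.11]{Voi07}). The same argument, applied to the projector $\sum_{|\alpha|=p,\,|\beta|=q}\Pi^{\alpha,\beta}$, shows that it equals $\bigoplus_{|\alpha|=p,\,|\beta|=q}H^{\alpha,\beta}$.
\end{proof}

\section{Plectic Jacobians of Shimura varieties}\label{sec:jac}

From now on $X=\Gamma\backslash\HH^r$ is as in the introduction, and forms on $X$ are identified with $\Gamma$-invariant forms on $\HH^r$. The product of the Poincar\'e metrics makes $X$ a rigidified K\"ahler manifold. The first Chern class of the $j$-th summand of its tangent bundle is a non-zero multiple of $[\omega_j]$. The \emph{strongly primitive cohomology} $\rH^r_{\mathrm{sp}}(X,\C)$ is the subspace of $\rH^r(X,\C)$ killed by cup product with each of these $r$ classes.

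\begin{lemma}\label{sp}
With $\underline1=(1,\dots,1)$, we have
\[
\rH^r_{\mathrm{sp}}(X,\C)=\bigoplus_{\alpha+\beta=\underline1}H^{\alpha,\beta}.
\]
\end{lemma}

\begin{proof}
Let $\eta$ be a harmonic $r$-form. By Proposition \ref{commute} the form $L_j\eta$ is harmonic, so it is exact if and only if it is zero. This happens precisely when every monomial of $\eta$ contains $\dd z_j$ or $\dd\bar z_j$. A monomial of degree $r$ has this property for all $j$ if and only if its type satisfies $\alpha+\beta=\underline1$.
\end{proof}

Let $W$ be the space of harmonic representatives of $\rH^r_{\mathrm{sp}}(X,\C)$. Its elements are closed and have degree one in each of the $r$ variables. In particular,
\begin{equation}\label{slice}
\text{every $\eta\in W$ restricts to zero on every slice $\{z_j=\text{constant}\}$ of $\HH^r$.}
\end{equation}

\begin{definition}[{\cite[Section 6]{For23}}]\label{jacobian}
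Let $F^{1_j}\subseteq W$ be the sum of the components with $\alpha_j=1$. The $j$-th plectic Jacobian of $X$ is
\[
\mathrm J_\pl(X,j)=(F^{1_j})^\vee\big/\,\rH_r(X,\Z),
\]
where homology classes define functionals by integration. We call these functionals \emph{periods}.
\end{definition}

\begin{remark}\label{lattice}
Fornea first introduces this torus as $H\backslash(H\otimes\C)/F^{1_j}$, for the integral strongly primitive cohomology $H$. He passes to the description above by means of the cup product before constructing the Abel--Jacobi map. Poincar\'e duality embeds $H$ in the lattice of periods, a priori only with finite index. Nothing is lost by working with Definition \ref{jacobian}: Proposition \ref{sharp} shows that $\int^r$ does not descend modulo any proper subgroup of the periods.
\end{remark}

\section{Construction of the Abel--Jacobi maps}

We write elements of $P$ as $D=\sum_xn_x[x]$, with $x=(x_1,\dots,x_r)\in\HH^\circ$. If a function $\varphi$ from $\HH^\circ$ to an abelian group is independent of one of the coordinates, then
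\begin{equation}\label{cancel}
\sum_xn_x\,\varphi(x)=0\qquad\text{for all } D\in P.
\end{equation}
Indeed, for a generator $\bigotimes_j([x_j]-[y_j])$ the terms cancel in pairs.

Let $\eta\in W$. Since $\eta$ is closed and has degree one in each variable, it is closed in each variable separately. Integrating it along paths in all variables but the $j$-th therefore gives a closed, hence exact, $1$-form on $\HH$. So the integral of $\eta$ over a product of paths depends only on their endpoints, and it is additive in each path. Thus $\int^r$ is well defined on $P$. Fixing a base point $o\in\HH^r$, we have
\begin{equation}\label{box}
\Big(\int^rD\Big)(\eta)=\sum_xn_x\int_{o_1}^{x_1}\!\cdots\int_{o_r}^{x_r}\eta.
\end{equation}

\subsection{Cubes with a moving base point}

The boxes in \eqref{box} do not depend equivariantly on $x$, because they all start at $o$. We deform them so that their faces through $x$ no longer involve $o$.

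For two points $a,a'$ of $\HH$, or of $\HH^r$, let $t\mapsto[a,a']_t$ be the geodesic with $[a,a']_0=a$ and $[a,a']_1=a'$. It is smooth in $(a,a',t)$ and compatible with the action of $\Gamma$. Since $\Gamma$ acts freely on $\HH_j^\circ$, there is a $\Gamma$-equivariant map of sets
\[
s_j\colon\HH_j^\circ\longrightarrow\HH^r.
\]
To get one, choose the image of one point in each orbit arbitrarily.

\begin{definition}
For $x\in\HH^\circ$ and $t=(t_1,\dots,t_r)\in[0,1]^r$, set $b_x(t)=b^r\in\HH^r$, where
\[
b^0=o,\qquad b^k=\big[b^{k-1},s_k(x_k)\big]_{t_k}\quad\text{for } k=1,\dots,r.
\]
For $u\in[0,1]$, define the cube $Q_x^u\colon[0,1]^r\to\HH^r$ by giving its coordinates:
\[
Q_x^u(t)_k=\big[\,b_x(ut)_k\,,\,x_k\,\big]_{t_k}\quad\text{for } k=1,\dots,r.
\]
\end{definition}

The map $b_x$ is a cubical parametrization of the familiar straight simplex (see for example \cite{Fri17}) with vertices $o,s_1(x_1),\dots,s_r(x_r)$. Since $b_x(0)=o$, the cube $Q_x^0$ is the product of the geodesics from $o_k$ to $x_k$, which is the box in \eqref{box}.

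\begin{lemma}\label{faces}
For every $j$ the following hold.
\begin{enumerate}
\item[(i)] On the face $t_j=0$, the map $Q_x^u$ is independent of $x_j$.
\item[(ii)] On the face $t_j=1$, the $j$-th coordinate of $Q_x^u$ equals $x_j$.
\item[(iii)] On the face $t_j=1$, we have $Q^1_{\gamma x}=\gamma\circ Q^1_x$ for all $\gamma\in\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $x_j$ enters the definition only through the endpoints of two geodesics, which are evaluated at the times $ut_j$ and $t_j$. This gives (i), and (ii) is immediate. If $t_j=1$, then $b^j=s_j(x_j)$ depends equivariantly on $x$. The same is then true of $b^{j+1},\dots,b^r=b_x(t)$, and hence of $Q_x^1(t)$. This is (iii).
\end{proof}

We compute homology with cubical chains (\cite{Mas80}). The boundary of a cube $c$ is $\partial c=\sum_j(-1)^j\big(c|_{t_j=0}-c|_{t_j=1}\big)$.

\begin{theorem}\label{cycle}
For $D=\sum_xn_x[x]\in P$, consider the smooth integral $r$-chain
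\[
Z(D)=\sum_xn_x\,(\pi\circ Q_x^1)
\]
on $X$. Then $\int_{Z(D)}\eta=(\int^rD)(\eta)$ for every $\eta\in W$. If $\pi_*D=0$, then $Z(D)$ is a cycle.
\end{theorem}

\begin{proof}
Pull back the closed form $\eta$ along $(u,t)\mapsto Q_x^u(t)$ and apply Stokes' theorem on $[0,1]^{r+1}$. This expresses $\int_{Q_x^1}\eta-\int_{Q_x^0}\eta$ as a signed sum of integrals over the faces $t_j=0$ and $t_j=1$. The integral over $t_j=1$ vanishes by (ii) and \eqref{slice}. The integral over $t_j=0$ is independent of $x_j$ by (i), so by \eqref{cancel} it disappears when we multiply by $n_x$ and sum over $x$. Together with \eqref{box}, this proves the first claim.

In $\partial Z(D)$, the faces $t_j=0$ cancel by (i) and \eqref{cancel}. By (iii), the face $t_j=1$ of $\pi\circ Q_x^1$ depends only on the orbit $\Gamma x$. If $\pi_*D=0$, then the coefficients $n_x$ add up to zero on each orbit, so these faces cancel too.
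\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $D\in P$ and $\pi_*D=0$, then $\int^rD$ is a period by Theorem \ref{cycle}. Hence $\int^r\colon P\to\mathrm J_\pl(X,j)$ factors through $\pi_*P=\Z_\pl[X^\circ]$.
\end{proof}

\subsection{Optimality of the period lattice}

The proofs of Theorems \ref{thmA} and \ref{thmB} are complete. The following complement is used only in Remark \ref{lattice}. It is a geometric counterpart of the computation of the kernel in \cite[Section 6]{For23}.

\begin{proposition}\label{sharp}
Every class in $\rH_r(X,\Z)$ is represented by $Z(D)$ for some $D\in P$ with $\pi_*D=0$.
\end{proposition}

\begin{proof}
Let $C_\bullet$ be the complex of cubical chains of $\HH^r$ modulo degenerate cubes, augmented by $C_{-1}=\Z$. It is exact. In degrees $\ge0$ it is free over $\Z[\Gamma]$, and its coinvariants are the chains of $X$.

Let $T_\bullet$ be the tensor product of the complexes $\deg\colon\Z[\HH_j^\circ]\to\Z$, placed in degrees $1$ and $0$. The degree maps are onto, because $\HH_j^\circ$ has countable complement in $\HH$. By the K\"unneth formula, $T_\bullet$ is exact in degrees $<r$, and its cycles in $T_r=\Z[\HH^\circ]$ form the group $P$.

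A basis of $T_k$ is given by the partial tuples $y=(x_j)_{j\in J}$ with $|J|=k$. Let $Q(y)\in C_k$ be the face of $Q_x^1$ on which $t_j=0$ for all $j\notin J$. By (i) it depends only on $y$. The map
\[
f=\partial Q+Q\partial\colon T_k\longrightarrow C_{k-1}
\]
commutes with $\partial$ and is the identity of $\Z$ for $k=0$. For $k\ge1$, the chain $f(y)$ is the signed sum of the faces $t_j=1$ of $Q(y)$, so $f$ is equivariant by (iii).

By choosing preimages on a $\Z[\Gamma]$-basis one degree at a time, we extend the identity of $\Z$ to equivariant maps $\psi\colon C_{k-1}\to T_k$, for $k\le r$, which commute with $\partial$. In the same way we find equivariant maps $h\colon C_{k-1}\to C_k$ such that $f\psi-\mathrm{id}=\partial h+h\partial$ in degrees $\le r-1$.

Now lift a given $r$-cycle on $X$ to a chain $c\in C_r$, and put $D=\psi(\partial c)$. Then $\partial D=0$, so $D\in P$. Since $\partial c$ vanishes in the coinvariants, so do $D$ and $h\partial c$. In particular $\pi_*D=0$. Finally,
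\[
\partial Q(D)=f(D)=\partial c+\partial h\partial c.
\]
So $Q(D)-c-h\partial c$ is a cycle in $\HH^r$, and hence a boundary. Projecting to $X$ shows that $Z(D)$ is homologous to the given cycle.
\end{proof}

\end{document}
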